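\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sk}{Skel}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{rademacher}{Rademacher's theorem}

\title{A short proof of the isoperimetric property\\
of generalized pinwheel tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganguly, Vavasis and Papoulia extended the pinwheel subdivision of Conway
and Radin to general triangles and proved that distances measured along tile
edges converge to Euclidean distances. We give a short proof of their
theorem. The limiting distance from a fixed point is a Lipschitz function,
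and magnifying the tiling at a point of differentiability shows that its
gradient has norm at most one. The argument also shows that convergence holds
exactly when some angle of the triangle is an irrational multiple of $\pi$.
\end{abstract}

\section{Introduction}

In a cohesive finite element model of fracture, a crack can advance only
along the edges of the mesh, and the energy it consumes is proportional to
its length. A mesh that makes some directions longer than others therefore
biases the simulation. Refinement alone is no remedy: on a square grid, a
diagonal crack is too long by a factor of $\sqrt2$ however fine the grid is.

Ganguly, Vavasis and Papoulia \cite{GVP} designed a mesh generator, PINW,
that removes this bias in the limit. It is built on a rule for cutting a
triangle into five. Their main theorem \cite[Theorem~3]{GVP}, called the
\emph{isoperimetric property}, says that under repeated use of the rule the
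shortest edge path between two boundary points has length tending to their
Euclidean distance. In this paper we prove the theorem, under the same
hypotheses, by differentiating the limiting distance function. The proof
treats interior points at the same time. Its only outside ingredient is
Rademacher's theorem that Lipschitz functions are differentiable almost
everywhere.

In Section~\ref{sec:pin} we review the earlier proofs and say what we borrow.
The subdivision rule is described in Section~\ref{sec:gen}, and the theorem
is proved in Section~\ref{sec:iso}, where we also find the exact condition on
the angles. In Section~\ref{sec:mesh} we carry the result over to polygons
and to the meshes that PINW produces. The bound on aspect ratios in
\cite{GVP} is a separate result, which we neither use nor reprove.

\section{Pinwheel tilings}
\label{sec:pin}

The pinwheel tiling of Conway and Radin \cite{Radin} comes from a dissection
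of the right triangle with legs $1$ and $2$ into five similar copies. One
copy is turned through $\arctan(1/2)$, an irrational multiple of $\pi$, so
iteration produces edges in a dense set of directions. Radin and Sadun
\cite{RS} deduced that edge paths are asymptotically as short as straight
lines. Sadun \cite{Sadun} extended the dissection to all right triangles,
and the rule of \cite{GVP} drops the right angle.

The proofs known to us all use the detour of Radin and Sadun. One takes a
segment whose ratio of edge distance to length is worst, finds a nearly
parallel edge close to its middle, and reroutes the path through that edge.
The edge must be long enough for the saving to exceed the cost of reaching
it, so its length, direction and position have to be balanced against one
another. In \cite{GVP} the worst segment is found by compactness, after a
separate reduction for segments near a corner, and two shapes of tile are
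analyzed together. For the $1:2$ tiling, Cai, Chen, Du, Filtser, Pettie and
Skora \cite{Cai} replace compactness by a recurrence over scales. This gives
them a rate of convergence, which our proof does not provide. Pach and Tardos
\cite{PT} obtain a better rate for a different hierarchical construction.

Our proof has no worst segment, no detour and no parameters to balance. Its
two lemmas are not new. Lemma~\ref{lem:dense} is the qualitative half of
\cite[Lemma~1]{GVP}, and Lemma~\ref{lem:crude} is the usual estimate for
walking around triangles. Differentiating a Lipschitz function attached to a
self-similar tiling, and then rescaling, is an idea from the work of Thurston
and Kenyon on the algebraic structure of such tilings; see the proof of
Kenyon's theorem in Solomyak \cite{Sol}. Controlling a metric through the
gradient of its distance function is also standard in metric geometry. We are
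not aware of an earlier use of these ideas for the isoperimetric property.

\section{The generalized subdivision}
\label{sec:gen}

We recall the rule of \cite{GVP}. The vertices of a triangle are always
listed in order, and $ABC$ has \emph{type} $(a,b,c)$ if these are its angles
at $A$, $B$, $C$. Suppose that $a<c$. Choose $F$ on $AB$, $D$ on $AC$, $E$ on
$AF$ and $G$ on $CF$ so that
\[
\angle BCF=a,\qquad \angle AFD=a,\qquad \angle ADE=b,\qquad DG\parallel AB;
\]
see Figure~\ref{fig:rule}. This is possible because $a<c$,
$a<a+b=\angle AFC$ and $b<\pi-2a=\angle ADF$. Adding up angles shows that the
five \emph{children} of $ABC$ are
\[
\begin{array}{ll}
\mathrm{I}=ADE,\quad \mathrm{III}=DFG,\quad \mathrm{V}=CBF,
 & \mbox{of type }(a,b,c),\\[2pt]
\mathrm{II}=FDE,\quad \mathrm{IV}=DCG,
 & \mbox{of type }(a,c-a,\pi-c).
\end{array}
\]
Since $a<\pi-c$, the rule can be applied again to each child.

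\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\coordinate (A) at (0,0);         \coordinate (B) at (10,0);
\coordinate (C) at (6.737,3.889); \coordinate (D) at (3.711,2.143);
\coordinate (E) at (3.333,0);     \coordinate (F) at (7.422,0);
\coordinate (G) at (7.045,2.143);
\fill[black!12] (D)--(F)--(G)--cycle;
\draw[thick] (A)--(B)--(C)--cycle;
\draw (C)--(F)--(D)--(E) (D)--(G);
\node[below] at (A) {$A$}; \node[below] at (B) {$B$};
\node[above] at (C) {$C$}; \node[above left] at (D) {$D$};
\node[below] at (E) {$E$}; \node[below] at (F) {$F$};
\node[right] at (G) {$G$};
\node at (2.4,0.65) {I};   \node at (4.7,0.65) {II};
\node at (6.2,1.45) {III}; \node at (5.9,2.7) {IV};
\node at (8.2,1.0) {V};
\node at (0.9,0.22) {$a$}; \node at (6.5,0.22) {$a$};
\node at (4.65,1.9) {$a$};
\end{tikzpicture}
\caption{The five children. The shaded one is a copy of $ABC$ turned through
the angle $a$.}
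\label{fig:rule}
\end{figure}

Fix a triangle $T$ of type $(a,b,c)$ with $a<c$. The \emph{tiles} are $T$ and
all of its descendants, and an \emph{edge} is a side of a tile. The map
$(a,b,c)\mapsto(a,c-a,\pi-c)$ is its own inverse, so there are at most two
types of tile. The rule refers only to angles, so the similarity between two
tiles of the same type that respects the order of the vertices carries
descendants to descendants.

A \emph{tiling} of $T$ is obtained from $\{T\}$ by replacing a tile with its
children finitely many times. Further replacements \emph{refine} it. For any
finite collection $\T$ of triangles, $\Sk(\T)$ denotes the union of their
sides, and $\dist_\T(P,Q)$ is the length of a shortest path from $P$ to $Q$
in $\Sk(\T)$.

\section{Isoperimetric property}
\label{sec:iso}

We need two elementary lemmas. The first is the only place where
irrationality is used.

\begin{lemma}
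\label{lem:dense}
If $a/\pi$ is irrational, then for every tile $\tau$ the directions of the
edges of descendants of $\tau$ are dense in the unit circle.
\end{lemma}

\begin{proof}
Both types have first angle $a$. Label $\tau$ as in Figure~\ref{fig:rule},
with $AB$ and $AC$ pointing in the directions $0$ and $a$. Then $DF$ and $DG$
point in the directions $-a$ and $0$, so the similarity $\sigma$ from $\tau$
onto child III rotates by $-a$. For $k\ge1$ the edge $\sigma^k(AB)$ has
direction $-ka$, and these angles are dense modulo $2\pi$.
\end{proof}

The second lemma says that edge paths are too long by at most a constant
factor.

\begin{lemma}
\label{lem:crude}
Let $\T$ be a finite collection of triangles with disjoint interiors and all
angles at least $\theta>0$. If $P,Q\in\Sk(\T)$ and the triangles cover the
segment $PQ$, then $\dist_\T(P,Q)\le |PQ|/\sin(\theta/2)$.
\end{lemma}

\begin{proof}
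Apart from pieces that lie in $\Sk(\T)$, the segment consists of finitely
many chords $XY$, each joining two sides of one triangle. Let these sides
meet at $Z$ in the angle $\gamma\ge\theta$. Projecting onto a line
perpendicular to the bisector at $Z$ gives
$|XY|\ge(|XZ|+|ZY|)\sin(\gamma/2)$. Replace each chord $XY$ by the path
$XZY$.
\end{proof}

We also use the following textbook result \cite[Section~3.1]{EG}.

\begin{rademacher}
A real Lipschitz function $u$ on a triangle is differentiable at almost every
interior point.
\end{rademacher}

\noindent
If moreover $|\nabla u|\le1$ almost everywhere, then $u(Q)-u(P)\le|PQ|$ for
all $P,Q$. Indeed, by Fubini's theorem we can integrate this bound along
almost every line parallel to $PQ$, and continuity does the rest.

We can now prove the main theorem. It contains Theorems~3 and~4 of
\cite{GVP}.

\begin{theorem}
\label{thm:main}
Let $T$ have type $(a,b,c)$, where $a<c$ and $a/\pi$ is irrational. Let
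$\T^0,\T^1,\ldots$ be tilings of $T$, each refining the one before, whose
largest tile diameters tend to $0$. If $P$ and $Q$ lie on the boundary of
$T$, or more generally in $\Sk(\T^n)$ for some $n$, then
\[
\lim_{i\to\infty}\dist_{\T^i}(P,Q)=|PQ|.
\]
\end{theorem}

\begin{proof}
Since the diameters tend to $0$, the set $\Sigma=\bigcup_i\Sk(\T^i)$ is dense
in $T$, and every tile is eventually subdivided, so every edge lies in
$\Sk(\T^i)$ for large $i$. For $X\in\Sigma$ let
\[
u(X)=\lim_{i\to\infty}\dist_{\T^i}(P,X),
\]
the limit of a nonincreasing sequence. Clearly $u(P)=0$ and $u(Q)\ge|PQ|$.
The tiles have only finitely many different angles, so Lemma~\ref{lem:crude}
and the triangle inequality show that $u$ is Lipschitz on $\Sigma$. It
therefore extends to a Lipschitz function on $T$. The triangle inequality
also gives
\begin{equation}
\label{eq:edge}
u(W)-u(V)\le|VW|\qquad\mbox{for every edge }VW.
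\end{equation}
By Rademacher's theorem, it suffices to show that $|\nabla u(x)|\le1$ at each
interior point $x$ where $u$ is differentiable.

Choose tiles $\tau_i\in\T^i$ containing $x$. Along a subsequence they all
have the type of one tile $\tau$. Write the linear part of the similarity
$\phi_i:\tau\to\tau_i$ as $r_iO_i$, where $r_i\to0$ is the ratio and $O_i$ is
orthogonal. Along a further subsequence, $O_i$ converges to an orthogonal
matrix $O$.

Let $VW$ be any edge of a descendant of $\tau$. Its image under $\phi_i$ is
an edge lying within $r_i\diam\tau$ of $x$. Differentiability at $x$ and
\eqref{eq:edge} give
\[
r_i\,\nabla u(x)\cdot O_i(W-V)+o(r_i)
 \;=\;u(\phi_i(W))-u(\phi_i(V))\;\le\; r_i\,|VW|.
\]
Dividing by $r_i|VW|$ and letting $i\to\infty$, we obtain
\[
\nabla u(x)\cdot O\,\frac{W-V}{|VW|}\le1 .
\]
By Lemma~\ref{lem:dense} the unit vectors $O(W-V)/|VW|$ are dense in the
circle. Hence $|\nabla u(x)|\le1$.
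\end{proof}

Because the angles enter only through Lemma~\ref{lem:dense}, it is easy to
determine exactly when the conclusion holds.

\begin{theorem}
\label{thm:sharp}
Keep the hypotheses of Theorem~\ref{thm:main}, except the one on $a/\pi$. Its
conclusion holds for all $P,Q$ if and only if at least one of $a/\pi$,
$b/\pi$, $c/\pi$ is irrational.
\end{theorem}

\begin{proof}
Suppose one of the three is irrational. If $a/\pi$ is not, then $c/\pi$ is,
and so the third angle $\gamma\in\{c,\pi-c\}$ of every tile is an irrational
multiple of $\pi$. The similarities from a tile $ABC$ onto its children I and
V are contractions composed with the reflections in the bisectors at $A$ and
at $B$. These bisectors cross at the angle $(\pi-\gamma)/2$. The composite of
the two similarities therefore maps the tile onto a grandchild and rotates by
$\pm(\pi-\gamma)$. Using it as $\sigma$ proves the conclusion of
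Lemma~\ref{lem:dense}, and Theorem~\ref{thm:main} follows as before.

Suppose instead that $a,b,c$ are multiples of $\pi/N$ for an integer $N$.
Then so are the angles of all tiles. Every child has a side parallel to a
side of its parent, so by induction every edge makes a multiple of $\pi/N$
with the side $AB$ of $T$. Choose boundary points $P\ne Q$ such that $PQ$
makes the angle $\pi/(2N)$ with $AB$. Projecting a path onto the line $PQ$
shows that $\dist_{\T^i}(P,Q)\ge|PQ|/\cos(\pi/(2N))$ for all $i$.
\end{proof}

\section{Isoperimetry of the final mesh}
\label{sec:mesh}

Let $\Omega$ be a polygon, triangulated by \emph{root tiles} that satisfy the
hypotheses of Theorem~\ref{thm:main}. The preliminary steps of PINW serve to
produce such a triangulation. A tiling of $\Omega$ consists of a tiling of
each root tile. We write $\|P-Q\|_\Omega$ for the length of a shortest path
in $\Omega$. Such a path is polygonal and bends only at corners of $\Omega$.
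Applying Lemma~\ref{lem:crude} to each of its segments shows that the lemma
holds for any subdivision of $\Omega$ into triangles, with $\|P-Q\|_\Omega$
in place of $|PQ|$. In the same way we recover \cite[Theorem~8]{GVP}.

\begin{corollary}
\label{cor:polygon}
Let $\T^0,\T^1,\ldots$ be successively refining tilings of $\Omega$ whose
largest tile diameters tend to $0$. If $P,Q\in\Sk(\T^n)$, then
$\dist_{\T^i}(P,Q)\to\|P-Q\|_\Omega$.
\end{corollary}

\begin{proof}
Cut a shortest path into finitely many segments, each lying in one root tile
and having its ends in $\Sk(\T^n)$. Apply Theorem~\ref{thm:main} to each.
\end{proof}

Given a size $h$, PINW subdivides until every tile has an altitude of at most
$h$. It then visits the subdivided tiles from coarse to fine. In each one it
may slide the points $D$, $E$, $F$ along their sides by at most a tolerance
$\delta\le h$, deforming the children affinely and keeping the corners of the
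tile fixed. Finally it triangulates the displaced leaf tiles, which only adds
edges. Call the resulting mesh $\M_h$. We take the algorithm as given in
\cite[Section~6]{GVP}, including the fact that its slides never degenerate a
tile.

We use just one consequence of this description. Fix a tiling $\U$ of
$\Omega$. For small $h$, its tiles are displaced to triangles that form a
subdivision $\U_h$ of $\Omega$, with $\Sk(\U_h)\subset\Sk(\M_h)$ and with
corners that are vertices of $\M_h$. A tile is moved only when one of its
proper ancestors is visited. So if it has $k$ of them, its points move by at
most $3kh$, staying in their root tile. Thus $\U_h$ converges to $\U$, tile
by tile, as $h\to0$.

\begin{theorem}
\label{thm:mesh}
Let $\epsilon>0$. For all sufficiently small $h$ there is a set $L$ of
vertices of $\M_h$ such that every point of $\Omega$ is within $2\epsilon$ of
$L$ and
\[
\dist_{\M_h}(X,Y)\le(1+\epsilon)\|X-Y\|_\Omega
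\qquad\mbox{for all }X,Y\in L.
\]
\end{theorem}

Letting $\epsilon$ decrease slowly with $h$ gives the isoperimetric property
of the meshes as formulated in \cite[Theorem~9]{GVP}.

\begin{proof}
Let $L^0$ be the vertex set of a tiling whose tiles have diameter less than
$\epsilon$. By Corollary~\ref{cor:polygon}, this tiling has a refinement $\U$
with $\dist_\U(P,Q)<(1+\epsilon)\|P-Q\|_\Omega$ for all distinct
$P,Q\in L^0$. Each $P\in L^0$ is a corner of some tile of $\U$. Let $P_h$ be
the displaced position of that corner, and let $L$ be the set of these
points. Since $P_h\to P$, the first claim holds for small $h$.

A shortest path from $P$ to $Q$ in $\Sk(\U)$ consists of finitely many
segments, each on a side of a tile. Move each segment affinely with its tile.
The new segments lie in $\Sk(\U_h)$, and their lengths converge to the old
ones. The gaps between consecutive segments, and the gaps to $P_h$ and $Q_h$,
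tend to $0$ in $\|\cdot\|_\Omega$. The angles of $\U_h$ stay bounded away from
$0$, so Lemma~\ref{lem:crude} bridges the gaps at a cost tending to $0$. Hence
\[
\limsup_{h\to0}\,\dist_{\M_h}(P_h,Q_h)\le\dist_\U(P,Q)
<(1+\epsilon)\lim_{h\to0}\|P_h-Q_h\|_\Omega .
\]
There are only finitely many pairs $P,Q$, so the second claim follows.
\end{proof}

\section{Conclusions}

The proof of Theorem~\ref{thm:main} uses little about the particular rule. It
applies to any rule for subdividing triangles that commutes with
similarities, has finitely many types of tile, makes the diameters tend to
$0$, and produces a dense set of edge directions inside each tile. We close
with two questions.

\begin{enumerate}
\item
Rademacher's theorem has quantitative versions, which bound the number of
scales at which a Lipschitz function is far from affine. Can they improve the
rate of convergence proved in \cite{Cai}?
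\item
In three dimensions a crack is a surface, and the quantity to approximate is
its area. Is there a similar differentiation argument for surfaces made of
tile faces?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{Cai}
Z.~Cai, K.~Chen, S.~Du, A.~Filtser, S.~Pettie and D.~Skora.
The squishy grid problem.
In \emph{Symposium on Computational Geometry (SoCG 2026)}, LIPIcs 367,
article 27. arXiv:2507.23105.

\bibitem{EG}
L.~C. Evans and R.~F. Gariepy.
\emph{Measure Theory and Fine Properties of Functions}.
CRC Press, 1992.

\bibitem{GVP}
P.~Ganguly, S.~A. Vavasis and K.~D. Papoulia.
An algorithm for two-dimensional mesh generation based on the pinwheel
tiling. arXiv:cs/0407018, 2004. Theorem numbers refer to this full version.

\bibitem{PT}
J.~Pach and G.~Tardos.
Cutting a convex body into fat parts and approximating Euclidean distance by
graph distances. arXiv:2609.20702, 2026.

\bibitem{Radin}
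C.~Radin.
The pinwheel tilings of the plane.
\emph{Ann. of Math.}, 139:661--702, 1994.

\bibitem{RS}
C.~Radin and L.~Sadun.
The isoperimetric problem for pinwheel tilings.
\emph{Comm. Math. Phys.}, 177:255--263, 1996.

\bibitem{Sadun}
L.~Sadun.
Some generalizations of the pinwheel tiling.
\emph{Discrete Comput. Geom.}, 20:79--110, 1998. arXiv:math/9712263.

\bibitem{Sol}
B.~Solomyak.
Eigenfunctions for substitution tiling systems.
arXiv:math/0512602, 2005.

\end{thebibliography}
\end{document}
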